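\documentclass[11pt,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\rH}{\rho_{\mathbb{H}}}
\newcommand{\rHr}{\rho_{\mathbb{H},r}}
\newcommand{\rC}{\rho_{\mathbb{C}}}
\newcommand{\rCR}{\rho_{\mathbb{C},R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Tight zero packing by a single dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenmalm's problem of hyperbolic zero packing gives rise to a
\emph{discrepancy density} $\rH$ and a \emph{tight discrepancy density}
$\rH^*$. Wennman proved that $\rH=\rH^*$ by combining $\bar\partial$-estimates
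with a study of minimizers near the boundary. We show that the equality follows
in a few lines on replacing a polynomial $f(z)$ by $r^2f(rz)$: one changes
variables and completes a square. The argument gives an explicit error term at
every radius. We also give elementary proofs of Wennman's planar equality
$\rC=\rC^*$ and of his bounds on the degrees of approximately optimal
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic discrepancy densities}
Let $0<r<1$, and put
$$
L(r)=\int_{\D(0,r)}\frac{dA(z)}{1-|z|^2}=\log\frac1{1-r^2}.
$$
The zero packing problem of Hedenmalm \cite{HedZero} asks how well the modulus
of a polynomial $f$ can imitate $(1-|z|^2)^{-1}$ on the disk $\D(0,r)$. The
error is recorded by
$$
\Phi_f(z,r)=\bigl((1-|z|^2)|f(z)|-1_{\D(0,r)}(z)\bigr)^2,\qquad z\in\D,
$$
and may be averaged in two ways:
\begin{align*}
\rHr(f)&=\frac1{L(r)}\int_{\D(0,r)}\Phi_f(z,r)\frac{dA(z)}{1-|z|^2},\\
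\rHr^*(f)&=\frac1{L(r)}\int_{\D}\Phi_f(z,r)\frac{dA(z)}{1-|z|^2}.
\end{align*}
With infima over all polynomials, the \emph{hyperbolic discrepancy density} and
its \emph{tight} version are
\begin{equation}\label{eq:def-H}
\rH=\liminf_{r\to1^-}\inf_f\rHr(f),\qquad
\rH^*=\liminf_{r\to1^-}\inf_f\rHr^*(f).
\end{equation}
Since $\Phi_f\ge0$, we have $\rH\le\rH^*$. Equality was conjectured by
Hedenmalm and proved by Wennman \cite{Wen}. The obstacle is that a polynomial
which does well on $\D(0,r)$ may be very large on the rest of $\D$. Our purpose
is to give a short proof of Wennman's theorem, in the following quantitative
form.

\begin{thm}\label{thm:H}
Let $0<r<1$, let $f$ be a polynomial, and put $g(z)=r^2f(rz)$. Then
\begin{equation}\label{eq:H}
\rHr^*(g)\le\rHr(f)+\frac{r^2}{L(r)}.
\end{equation}
In particular, $\rH=\rH^*$.
\end{thm}

Truncating $g$ recovers the degree bound of \cite{Wen} as well. Here $\Pol_n$
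stands for the polynomials of degree less than $n$.

\begin{cor}\label{cor:H}
Let $0<r<1$ and $n(r)=\lceil r^2/(1-r^2)\rceil$. For every polynomial $f$ there
is $p\in\Pol_{n(r)}$ with $\rHr^*(p)\le\rHr(f)+3/L(r)$. Hence both infima in
\eqref{eq:def-H} may be restricted to $\Pol_{n(r)}$ without changing the
densities.
\end{cor}

The only earlier proof of $\rH=\rH^*$ that we know is the one in \cite{Wen},
which carries out a plan of Hedenmalm. (An alternative suggested by Ivrii is
mentioned there, but not described.) Wennman multiplies a minimizer of $\rHr$
by a cut-off function, and restores holomorphy with the
$\bar\partial$-estimate of Ameur, Hedenmalm and Makarov \cite{AHM}. The
resulting errors are controlled by $L^1$- and $L^2$-non-concentration
estimates, the latter along a sequence of radii realizing $\rH$. None of these
steps is needed below.

The dilation itself has precedents. Both $f(rz)$ and the annulus $r^2<|z|<r$
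occur in Wennman's proof of $L^2$-non-concentration
\cite[Subsection~4.2]{Wen}. The fact that dilation bounds a weighted
$L^2$-integral over $\D$ by the corresponding one over $\D(0,r)$ is used by
Hedenmalm in \cite[Subsection~2.1]{HedQuasi} and
\cite[Subsection~2.4]{HedFold}. What we observe is that the dilate is already
a good competitor for the tight problem: the saving in its quadratic term pays
for the loss in its linear term, up to a constant.

\subsection{Quasiconformal mappings}
Much of the interest in these densities comes from Hedenmalm's formula
$\Sigma^2=1-\rH^*$ \cite{HedZero}. Here $\Sigma^2$ is the universal asymptotic
variance of Astala, Ivrii, Per\"al\"a and Prause \cite{AIPP}, which Ivrii
\cite{Ivrii} related to the dimension of $k$-quasicircles for small $k$.
Wennman's theorem turns the formula into $\Sigma^2=1-\rH$; see \cite{HedFold}
for a recent use. These results serve only as motivation here.

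\subsection{The planar discrepancy densities}
For $R>0$ and a polynomial $f$, let
$\Psi_f(z,R)=\bigl(|f(z)|e^{-|z|^2}-1_{\D(0,R)}(z)\bigr)^2$ and
$$
\rCR(f)=\frac1{R^2}\int_{\D(0,R)}\Psi_f(z,R)\,dA,\qquad
\rCR^*(f)=\frac1{R^2}\int_{\CC}\Psi_f(z,R)\,dA.
$$
The planar densities are
\begin{equation}\label{eq:def-C}
\rC=\liminf_{R\to\infty}\inf_f\rCR(f),\qquad
\rC^*=\liminf_{R\to\infty}\inf_f\rCR^*(f).
\end{equation}
The second theorem of \cite{Wen} says that they too agree. No dilation takes
the plane into a disk, but we can still damp the Taylor coefficients of $f$, as
a dilation does. This gives the planar theorem and Wennman's degree bound
together, again with a rate.

\begin{thm}\label{thm:C}
For every $R>0$ and every polynomial $f$ there is
$g\in\Pol_{\lceil2R^2\rceil}$ with
\begin{equation}\label{eq:C}
\rCR^*(g)\le\rCR(f)+\frac{\sqrt2\,\pi}{R}.
\end{equation}
In particular, $\rC=\rC^*$, and both infima in \eqref{eq:def-C} may be
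restricted to $\Pol_{\lceil2R^2\rceil}$ without changing the densities.
\end{thm}

The proofs of the two theorems are independent. We begin with the hyperbolic
one, which is the shorter.

\subsection{Relation to Abrikosov's problem}
With $|f|^2$ in place of $|f|$, planar zero packing becomes Abrikosov's vortex
problem; see \cite{HedZero}. For that exponent, Cheng \cite{Cheng} compares the
problems on disks and on tori by gluing and projection, and also meets boundary
errors of order $1/R$. We treat only the exponent one.

\subsection{Notation}
We write $\D(0,r)=\{|z|<r\}$, $\D=\D(0,1)$ and $\A(s,r)=\{s<|z|<r\}$. Area is
measured by $dA=\pi^{-1}dx\,dy$, so that $\A(s,r)$ has area $r^2-s^2$.

\section{Preliminaries}

We use two elementary facts. The first, obtained by completing a square, is
\begin{equation}\label{eq:square}
2x-cx^2\le\frac1c,\qquad x\ge0,\quad c>0.
\end{equation}
The second is that distinct monomials are orthogonal with respect to any radial
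weight with finite moments, as one sees in polar coordinates.
Theorem~\ref{thm:H} requires only the first.

\section{The Hyperbolic Case: Proof of Theorem~\ref{thm:H}}

\subsection{Proof of the Main Theorem}
Expanding the squares in the definitions gives
\begin{align}
L(r)\rHr(f)&=\int_{\D(0,r)}|f|^2(1-|z|^2)\,dA
   -2\int_{\D(0,r)}|f|\,dA+L(r),\label{eq:expand}\\
L(r)\rHr^*(g)&=\int_{\D}|g|^2(1-|z|^2)\,dA
   -2\int_{\D(0,r)}|g|\,dA+L(r).\label{eq:expand-star}
\end{align}
Insert $g(z)=r^2f(rz)$ in \eqref{eq:expand-star} and change variables to
$w=rz$:
$$
L(r)\rHr^*(g)=\int_{\D(0,r)}|f|^2(r^2-|w|^2)\,dA
   -2\int_{\D(0,r^2)}|f|\,dA+L(r).
$$
Subtracting \eqref{eq:expand} and using \eqref{eq:square} with $c=1-r^2$, we
get
\begin{align*}
L(r)\bigl(\rHr^*(g)-\rHr(f)\bigr)
&=2\int_{\A(r^2,r)}|f|\,dA-(1-r^2)\int_{\D(0,r)}|f|^2\,dA\\
&\le\int_{\A(r^2,r)}\bigl(2|f|-(1-r^2)|f|^2\bigr)\,dA\\
&\le\frac{r^2-r^4}{1-r^2}=r^2.
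\end{align*}
This is \eqref{eq:H}. As $g$ is a polynomial whenever $f$ is, it follows that
$$
\inf_f\rHr(f)\le\inf_f\rHr^*(f)\le\inf_f\rHr(f)+\frac{r^2}{L(r)}.
$$
Since $L(r)\to\infty$ as $r\to1^-$, we conclude that $\rH=\rH^*$. \qed

\begin{rem}
Holomorphy was not used. The two densities agree for any nonempty class of
continuous functions on $\overline{\D}$ that is preserved by the maps
$f(z)\mapsto r^2f(rz)$, $0<r<1$.
\end{rem}

\subsection{The degree of approximately optimal polynomials}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Let $n=n(r)$, and split $g(z)=r^2f(rz)$ as $g=p+q$, where $p\in\Pol_n$ and $q$
contains only powers $z^k$ with $k\ge n$. We have
\begin{align*}
\int_\D|z|^{2k}(1-|z|^2)^2\,dA&=\frac{2}{(k+1)(k+2)(k+3)}\\
&=\frac2{k+3}\int_\D|z|^{2k}(1-|z|^2)\,dA,
\end{align*}
so orthogonality yields
$$
\frac n2\int_\D|q|^2(1-|z|^2)^2\,dA\le\int_\D|q|^2(1-|z|^2)\,dA.
$$
Moreover, $p$ is orthogonal to $q$, and $|g|-|p|\le|q|$. Formula
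\eqref{eq:expand-star}, applied to $p$ and to $g$, therefore gives
\begin{align*}
L(r)\bigl(\rHr^*(p)-\rHr^*(g)\bigr)
&\le2\int_{\D(0,r)}|q|\,dA-\int_\D|q|^2(1-|z|^2)\,dA\\
&\le\int_{\D(0,r)}\Bigl(2|q|-\frac n2(1-|z|^2)^2|q|^2\Bigr)dA\\
&\le\frac2n\int_{\D(0,r)}\frac{dA}{(1-|z|^2)^2}
=\frac2n\cdot\frac{r^2}{1-r^2}\le2,
\end{align*}
where the third inequality is \eqref{eq:square}. Together with \eqref{eq:H},
this shows that
$$
\rHr(p)\le\rHr^*(p)\le\rHr(f)+\frac3{L(r)}.
$$
Take the infimum over $f$ and let $r\to1^-$ to finish the proof.
\end{proof}

\section{The Planar Case: Proof of Theorem~\ref{thm:C}}

\subsection{The damping factors}
Put $N=2R^2$, and for integers $k\ge0$ let
$$
e_k(z)=\sqrt{\frac{2^{k+1}}{k!}}\,z^k,\qquad
p_k(t)=\frac{t^ke^{-t}}{k!},\qquad
\lambda_k=\int_0^Np_k(t)\,dt.
$$
The substitution $t=2|z|^2$ takes $\D(0,R)$ to $[0,N)$, and takes the measure
$|e_k|^2e^{-2|z|^2}dA$ to $p_k(t)\,dt$. The latter is a probability measure on
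$[0,\infty)$, the gamma distribution with mean and variance both equal to
$k+1$. Define
$$
m_k=\begin{cases}\lambda_k,&k<N,\\0,&k\ge N,\end{cases}
\qquad\qquad W(t)=\frac{N+(N-t)^2}{4N}.
$$
We shall multiply the $k$th coefficient of $f$ by $m_k$. The $\lambda_k$ are
the eigenvalues of Daubechies' localization operator for a disk \cite{Dau}, so
this amounts to applying that operator and truncating. The only estimate we
need is the following. The integration by parts in its proof is the standard
Stein identity for the gamma distribution.

\begin{lemma}\label{lem:gamma}
For every $k\ge0$,
$$
(1-m_k)\int_0^NWp_k\,dt\le\lambda_k.
$$
\end{lemma}

\begin{proof}
Let $a=k+1$ and $b=\max(N-a,0)$. For $0\le t\le N$,
\begin{equation}\label{eq:pointwise}
(N-t)^2\le2(N-t)(a-t)+b^2.
\end{equation}
Indeed, if $a\ge N$ then $a-t\ge N-t\ge0$, and if $a<N$ then the right side
exceeds the left by $(a-t)^2$. Since $(tp_k)'=(a-t)p_k$, integration by parts
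gives
$$
\int_0^N(N-t)(a-t)p_k\,dt=\int_0^Ntp_k\,dt\le N\lambda_k.
$$
By \eqref{eq:pointwise}, it follows that
$$
\int_0^NWp_k\,dt\le\frac{3N+b^2}{4N}\,\lambda_k.
$$
As $0\le m_k\le1$, it remains to check that $(1-m_k)b^2\le N$. This is clear if
$b=0$. Otherwise $a<N$ and $m_k=\lambda_k$, so Chebyshev's inequality gives
\[
(1-m_k)b^2=b^2\int_N^\infty p_k\,dt\le\int_0^\infty(t-a)^2p_k\,dt=a<N.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Write $f=\sum_kc_ke_k$, and put $g=\sum_km_kc_ke_k$, which belongs to
$\Pol_{\lceil N\rceil}$. Expanding the squares and using orthogonality, we find
that
\begin{multline}\label{eq:planar-difference}
R^2\bigl(\rCR^*(g)-\rCR(f)\bigr)\\
=\sum_k(m_k^2-\lambda_k)|c_k|^2
 +2\int_{\D(0,R)}\bigl(|f|-|g|\bigr)e^{-|z|^2}dA.
\end{multline}
By the triangle inequality and \eqref{eq:square},
$$
2\bigl(|f|-|g|\bigr)e^{-|z|^2}
\le W(2|z|^2)\,|f-g|^2e^{-2|z|^2}+\frac1{W(2|z|^2)}.
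$$
Orthogonality and Lemma~\ref{lem:gamma} therefore bound the last term of
\eqref{eq:planar-difference} by
\begin{multline*}
\sum_k(1-m_k)^2|c_k|^2\int_0^NWp_k\,dt+\frac12\int_0^N\frac{dt}{W(t)}\\
\le\sum_k(1-m_k)\lambda_k|c_k|^2+\int_0^\infty\frac{2N\,ds}{N+s^2}.
\end{multline*}
When this bound is inserted in \eqref{eq:planar-difference}, the total
coefficient of $|c_k|^2$ is $m_k(m_k-\lambda_k)=0$. The remaining integral
equals $\pi\sqrt N=\sqrt2\,\pi R$, which proves \eqref{eq:C}. Since
$\rCR(g)\le\rCR^*(g)$, the other assertions follow on taking the infimum over
$f$ and letting $R\to\infty$. \qed

\end{document}
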